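\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\half}{\tfrac12}
\newcommand{\cD}{{\cal D}}
\newcommand{\bn}{\overline\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{Rainich Conditions for Null Electromagnetic Fields\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, in every dimension $n\ge4$, the metrics which solve the Einstein-Maxwell equations with a null electromagnetic field. The conditions involve finitely many derivatives of the metric. They are necessary at every point and sufficient on a dense open set, which for $n\ge5$ is the most that pointwise conditions can achieve. For twisting rays they are explicit and use at most eight derivatives, whatever the dimension. For twist-free rays the problem is to find a harmonic function whose gradient has prescribed length, and we prove that a finite jet decides it. Examples show that the degree of any polynomial conditions grows exponentially with $n$, and that they encode classical restrictions on isoparametric hypersurfaces.
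\end{abstract}

\section{Introduction}

Our aim is to decide from the metric alone whether a spacetime of arbitrary dimension is sourced by a null electromagnetic field. Torre \cite{Torre} solved this problem in four dimensions. We first recall the background and then describe the general solution.

Let $(M,g)$ be a smooth spacetime of dimension $n=m+2\ge4$ and signature $(-+\dots+)$. The Einstein-Maxwell equations with cosmological constant $\Lambda$ are
\begin{equation}
R_{ab}-\half Rg_{ab}+\Lambda g_{ab}=F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd},
\label{E}
\end{equation}
\begin{equation}
\nabla^aF_{ab}=0,\qquad dF=0.
\label{M}
\end{equation}
The field is {\it null} if $F=k\wedge s$, with $k$ a non-zero null vector and $s$ a spacelike vector orthogonal to it. (We identify vectors and 1-forms by means of $g$.) A {\it null electrovacuum} is a metric which is part of a solution with $F$ everywhere null.

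For non-null fields in four dimensions, $F$ was eliminated from these equations by Rainich \cite{Rainich} and by Misner and Wheeler \cite{MW}. Their differential condition is singular for null fields. Building on work of Geroch \cite{Geroch} and Ludwig \cite{Ludwig}, Torre \cite{Torre} found the conditions which replace it. They involve five derivatives of the metric where the rays twist, and four in regions where they do not. Krongos and Torre \cite{KT} added the cosmological constant. They treated fluids and scalar fields in every dimension, but electromagnetic fields only for $n=4$.

For $n>4$, algebraic Rainich conditions were studied by Bergqvist and H\"oglund \cite{BH}. Necessary conditions on the shear and twist of the rays of a null field were found by Ortaggio \cite{Ortaggio} and by Durkee, Pravda, Pravdov\'a and Reall \cite{DPPR}. We know of no necessary and sufficient conditions for any $n>4$. The four-dimensional method depends on duality symmetry, which reduces the Maxwell equations to a linear system $d\phi=A$ for one angle. In higher dimensions there is no such symmetry, the unknown takes values in a sphere $S^{n-3}$, and the equations are nonlinear.

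In \S2 we write the field equations as equations for the polarization $s$. In \S3 we find their integrability conditions explicitly for twisting rays (Theorem \ref{T1}), and for twist-free rays when the shear confines $s$ to a plane. These cases include Torre's conditions. In \S4 we obtain the main result (Theorem \ref{T2}): in each dimension a condition on a finite jet of the metric characterizes null electrovacua, with no assumption on the rays and no analyticity. The condition is that a specified finite system of linear and quadratic equations has a real solution.

The examples in \S5 show that two features of this result cannot be avoided. First, sufficiency holds on a dense open set. For $n\ge5$ even the full Taylor series of the metric at every point cannot give more. Second, the general conditions are complicated. Any polynomial conditions have degree at least $2^{n-4}$, and recognizing null electrovacua is NP-hard when $n$ is allowed to vary. We collect the results as an algorithm in \S6. An Appendix contains the arguments from real algebraic geometry.

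\section{The Einstein-Maxwell equations for a null field}

Normalize a null field by $g(s,s)=1$. With $F_{ab}=k_as_b-s_ak_b$, equation (\ref{E}) becomes
\begin{equation}
R_{ab}-\frac{2\Lambda}{m}g_{ab}=k_ak_b,\qquad k^ak_a=0,\quad k\ne0.
\label{PR}
\end{equation}
We call such a metric a {\it pure radiation metric}, and assume (\ref{PR}) from now on. It determines $k$ up to sign. The null solutions of (\ref{E}) are exactly the forms $k\wedge s$ with $s$ a unit section of $\cD=k^\perp$.

Choose a null vector field $l$ with $g(k,l)=1$, and an orthonormal frame $e_1,\dots,e_m$ of the {\it screen} $\{k,l\}^\perp$. We may take $s$ in the screen. Let $\bn$ be the projection of $\nabla$ to the screen. For $X,Y\in\cD$ put
\begin{equation}
\rho(X,Y)=g(\nabla_Xk,Y),\qquad \omega(X,Y)=dk(X,Y),\qquad a(X)=dk(l,X).
\end{equation}
Let $\Sigma$ be the symmetric part of $\rho$ and $\theta=\rho(e_i,e_i)$ its trace. The form $\omega$ is the {\it twist}.

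The contracted Bianchi identity gives $\nabla_kk=-(\dv k)k$, so the rays are geodesic. Since $\dv k=\theta+g(\nabla_kk,l)$, it also gives $\dv k=a(k)=\half\theta$.

Now $dF=dk\wedge s-k\wedge ds$. Evaluated on three vectors of $\cD$, the equation $dF=0$ says $\omega\wedge s=0$. Evaluated on $(l,X,Y)$, it says $ds=a\wedge s$ on $\cD$. The $(k,e_i)$ component of the latter is
\[
\bn_ks_i+\rho(e_i,s)=\half\theta s_i .
\]
The divergence of $F$ is the vector $\half\theta s+\nabla_ks-\nabla_sk-(\dv s)k$. Its product with $k$ vanishes identically. Its product with $e_i$ gives
\[
\bn_ks_i-\rho(s,e_i)=-\half\theta s_i .
\]
Its product with $l$ gives $\bn_is_i=a(s)$, because $\dv s=\bn_is_i+g(\nabla_ks,l)-g(\nabla_lk,s)$. The Maxwell equations are therefore equivalent to
\begin{gather}
\omega\wedge s=0,\qquad \Sigma s=\half\theta s,\label{S1}\\
\bn_ks=\half\omega(s,\cdot),\label{S2}\\
\bn_is_j-\bn_js_i=a_is_j-a_js_i,\qquad \bn_is_i=a_is_i .\label{S3}
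\end{gather}
These equations, in other normalizations, are known \cite{Ortaggio,DPPR}. We denote by $E$ the subspace of the screen defined by the algebraic equations (\ref{S1}). When $n=4$, $E$ is the whole screen if the shear vanishes, and zero otherwise.

\section{Integrability Conditions}

We must decide when (\ref{S1})--(\ref{S3}) have a solution of unit length. As in four dimensions, the answer depends on whether $\cD$ is integrable, that is, on whether $\omega=0$.

\subsection{Twisting case, $\omega\ne0$}

If $\omega\wedge s=0$ with $s\neq0$, then $\omega$ is decomposable,
\begin{equation}
\omega\wedge\omega=0,
\label{dec}
\end{equation}
and $s$ lies in the 2-plane $P$ of $\omega$. Assume (\ref{dec}) and let $e_1,e_2$ span $P$. Let $J$ be the rotation of $P$ taking $e_1$ to $e_2$, and write
\[
s=\cos\phi\,e_1+\sin\phi\,e_2,\qquad t=Js .
\]
For $X\in\cD$, $Y\in P$ and $B,C\in\{3,\dots,m\}$ define
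\[
\Gamma(X)=g(\nabla_Xe_1,e_2),\quad \chi_B(X,Y)=g(\nabla_XY,e_B),\quad \mu(Y)=\sum_B\chi_B(e_B,Y).
\]
Then $\bn_Xs=\eta(X)t+\sum_B\chi_B(X,s)e_B$, where $\eta=d\phi+\Gamma$.

Take components of (\ref{S2}) and (\ref{S3}) in the frame $(s,t,e_B)$. Those which contain $\eta$ are
\[
\eta(k)=\half\omega(e_1,e_2),\quad \eta(s)=-a(t),\quad \eta(t)=a(s)-\mu(s),\quad \eta(e_B)=\chi_B(t,s).
\]
They say that $d\phi=\alpha$ on $\cD$, where
\begin{equation}
\begin{aligned}
\alpha(k)&=\half\omega(e_1,e_2)-\Gamma(k),\\
\alpha(X)&=-a(JX)-\mu(s)g(t,X)-\Gamma(X),\qquad X\in P,\\
\alpha(e_B)&=\chi_B(t,s)-\Gamma(e_B).
\end{aligned}
\label{alpha}
\end{equation}
We set $\alpha(l)=0$. The remaining equations are the algebraic constraints
\begin{gather}
\Sigma s-\half\theta s=0,\qquad \chi_B(k,s)=0,\qquad \chi_B(e_C,s)-\chi_C(e_B,s)=0,\label{lin}\\
\chi_B(s,s)+a(e_B)=0.\label{quad}
\end{gather}

Let ${\cal Q}$ be the space of functions $q=q^0+q^1\cos2\phi+q^2\sin2\phi$, and let a prime denote $\partial/\partial\phi$. The components of $\alpha$, the left sides of (\ref{quad}), and the squares of the components of (\ref{lin}) are functions on $M$ with values in $\cal Q$. If $p,q\in{\cal Q}$ then $pq'-qp'\in{\cal Q}$. Below, derivatives of such functions along $M$ are taken at fixed $\phi$.

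A solution satisfies $d\phi=\alpha+\lambda k$ for some function $\lambda$. Differentiating this equation and evaluating on $(e_1,e_2)$ determines $\lambda$. The result is the Riccati system
\begin{equation}
d\phi=A,\qquad A=\alpha-\frac{(d\alpha+\alpha\wedge\alpha')(e_1,e_2)}{\omega(e_1,e_2)}\,k .
\label{A}
\end{equation}
Differentiating again shows that the solution is a zero of
\begin{equation}
\Omega=dA+A\wedge A' .
\end{equation}
The components of $A$ and $\Omega$ lie in $\cal Q$. For a $\cal Q$-valued function $q$ define
\[
\mathfrak D_Xq=Xq+A(X)\,q'-A(X)'\,q ,
\]
which is again $\cal Q$-valued. Along a curve with tangent $X$ on which $\dot\phi=A(X)$ we have
\begin{equation}
\dot q=\mathfrak D_Xq+A(X)'\,q .
\label{ode}
\end{equation}
So if $q$ vanishes on a solution, $\mathfrak D_Xq$ does too.

Form the finite list $\{q_I\}$ consisting of
\begin{itemize}
\item the squares of the components of (\ref{lin}), the left sides of (\ref{quad}), and the frame components of $\Omega$;
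\item the first and second $\mathfrak D$-derivatives of these along the frame vectors.
\end{itemize}
Let $W_j\subset{\cal Q}$, for $j=0,1,2$, be the span at each point of the members with at most $j$ $\mathfrak D$-derivatives. Put
\[
G_{IJ}=q_I^1q_J^1+q_I^2q_J^2-q_I^0q_J^0 .
\]
Call a point {\it regular} if the ranks of $W_0,W_1,W_2$ and $G$ are constant near it. The regular points form a dense open set.

\begin{theorem}\label{T1}
A null electrovacuum with $\omega\ne0$ satisfies (\ref{dec}) and, for all values of the indices,
\begin{equation}
G_{II}\ge0,\qquad G_{IJ}G_{KL}=G_{IL}G_{KJ}.
\label{G}
\end{equation}
Conversely, a pure radiation metric with $\omega\ne0$ which satisfies (\ref{dec}) and (\ref{G}) is a null electrovacuum near every regular point. There the field belongs to a one-parameter family if $W_0=0$, and otherwise there are at most two fields up to sign. If $n=4$, or if $g$ is real analytic, a field exists near every point.
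\end{theorem}

\begin{proof}
The matrix $G$ is the Gram matrix of the $q_I$ for a Lorentzian scalar product on $\cal Q$. The value $q(\phi)$ is the product of $q$ with the null vector $(-1,\cos2\phi,\sin2\phi)$. Hence the $q_I$ have a common zero if and only if $W_2$ lies in a null plane. This means that $G$ is positive semidefinite of rank at most one, which is (\ref{G}). Necessity follows.

Conversely, work near a regular point. If $W_0=0$, the constraints are trivial and $\Omega=0$. The Frobenius theorem then solves (\ref{A}) for any initial value of $\phi$.

Otherwise $1\le\dim W_0\le\dim W_1\le\dim W_2\le2$, so $W_0=W_1$ or $W_1=W_2$. In either case $\mathfrak D$ preserves the sections of $W_2$. The common zeros of $W_2$ correspond to the null lines in $W_2^\perp$. By regularity they form one or two disjoint smooth graphs $\phi=\phi(x)$, modulo $\pi$. By (\ref{ode}), the values of a frame of $W_2$ obey a homogeneous linear ODE along any curve with $\dot\phi=A(X)$. Such a curve therefore stays in a graph if it starts there. So each graph solves (\ref{A}), and it satisfies the constraints by construction.

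If $g$ is analytic, take a convex chart about the given point and a regular point in that chart. Integrate (\ref{A}) along the segments issuing from the regular point, which is possible because $A$ is bounded in $\phi$. This gives an analytic function extending the local solution, so it solves all the equations.

If $n=4$ there are no $e_B$, and $\mu=0$. Then $|\Sigma s-\half\theta s|^2$ and $\Omega=dA$ are independent of $\phi$. Thus (\ref{G}) says $W_0=0$, and every point is regular.
\end{proof}

For $n=4$ the conditions are that the shear vanishes and $dA=0$, as in \cite{Torre}. In general $k$ contains two derivatives of $g$, the plane $P$ three, $\alpha$ four, $A$ five and $\Omega$ six. So (\ref{G}) contains at most eight, in every dimension.

\subsection{Twist-free case, $\omega=0$}

Suppose $\omega$ vanishes on an open set. The rank of $E$ is locally constant on a dense open subset, and ranks below three are easily settled.
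\begin{itemize}
\item In rank zero there is no field.
\item In rank one $s$ is known up to sign. The conditions are (\ref{S2}) and (\ref{S3}).
\item In rank two take $P=E$ and $A=\alpha$, and restrict $\Omega$ and $\mathfrak D$ to $\cD$. The argument of \S3.1, with curves tangent to $\cD$, shows that (\ref{G}) is necessary, and sufficient near regular points. If $W_0=0$, the initial value of $\phi$ may be chosen freely on each leaf of $\cD$.
\end{itemize}
For $n=5$, rank three forces $\theta=\frac32\theta$, hence $\Sigma=0$. So in five dimensions only Kundt spacetimes remain.

The following reduction applies in any rank. Choose coordinates $(u,r,x^1,\dots,x^m)$ in which the 1-form $k$ is $f\,du$ and the vector $k$ is proportional to $\partial_r$. We call such coordinates {\it adapted}. Let $h_{ij}=g_{ij}$, which is positive definite, and put $\gamma^{ij}=\sqrt h\,h^{ij}$. We have $g^{uu}=g^{ui}=0$, $g^{ij}=h^{ij}$ and $\sqrt{|g|}\,g^{ur}=\pm\sqrt h$. The Bianchi identity becomes $\partial_r(\sqrt hf^2)=0$. Writing $F=du\wedge\beta_idx^i$, the field equations are
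\begin{equation}
\begin{gathered}
\partial_r\beta_i=0,\qquad\partial_{[i}\beta_{j]}=0,\qquad h^{ij}\beta_i\beta_j=f^2,\\
\partial_i(\gamma^{ij}\beta_j)=0,\qquad\partial_r(\gamma^{ij}\beta_j)=0.
\end{gathered}
\label{beta}
\end{equation}
Thus $\beta_i=\partial_i\psi$ with $\psi=\psi(u,x)$. Let $\Pi$ be the matrix obtained by stacking $\partial_r\gamma,\dots,\partial_r^m\gamma$. At a fixed value $r=r_0$ we find
\begin{equation}
\Delta_h\psi=0,\qquad|\partial\psi|_h^2=f^2,\qquad\Pi\,\partial\psi=0.
\label{psi}
\end{equation}
Here $\partial\psi$ is the differential in $x$, and $u$ is a parameter.

Conversely, consider the dense open set where the row spaces of $(\partial_r\gamma,\dots,\partial_r^i\gamma)$, $i\le m+1$, have locally constant rank. These spaces increase strictly until two consecutive ones agree, and then stay the same. So the row space of $\Pi$ is preserved by $\partial_r$, and is independent of $r$. A solution of (\ref{psi}) therefore satisfies $(\partial_r\gamma)\partial\psi=0$ for all $r$ near $r_0$. Then $\gamma^{ij}\partial_j\psi$ is independent of $r$, as is $\sqrt hf^2$, and all of (\ref{beta}) follows.

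On a dense open set, then, a twist-free pure radiation metric is locally a null electrovacuum if and only if (\ref{psi}) has a smooth solution.

\section{A Finite Set of Integrability Conditions}

The first two equations of (\ref{psi}) have the complex characteristics $\xi\cdot\xi=0=\xi\cdot\partial\psi$. For $m=2$ there are no non-zero ones, and the Frobenius theorem applies. For $m\ge3$ there are, and it is not evident that finitely many conditions suffice, or that formal solutions give smooth ones. We use prolongation and projection, in the manner of Cartan and Kuranishi \cite{Kuranishi}. The additional ingredient is that the positivity of $h$ removes the characteristics, one dimension at each order.

Let $b=(u,x)$ range over an open set $U$. Say that a function of $x$ {\it solves (\ref{psi}) to order $j$ at $b$} if the equations hold at $b$ together with their $x$-derivatives of order at most $j$. Let ${\cal J}^j\to U$ be the bundle of $j$-jets in $x$. The fibres of ${\cal J}^j\to{\cal J}^{j-1}$ are affine spaces modelled on the homogeneous polynomials of degree $j$.

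\begin{lemma}\label{L1}
Fix $b$, an integer $j\ge1$ and a $(j-1)$-jet at $b$. The $j$-jets above it of functions which solve (\ref{psi}) to order $2j$ at $b$ form a set containing no line segment.
\end{lemma}

\begin{proof}
We iterate Bochner's identity, writing $\nabla$ for the connection of $h$. Work modulo terms containing $\Delta_h\psi$ or its derivatives. Commuting derivatives expresses $\Delta_h\nabla^i\psi$ linearly in $\nabla\psi,\dots,\nabla^i\psi$. So applying $\Delta_h$ to an expression bilinear in derivatives of $\psi$ raises the order of each factor by at most one. By induction,
\[
\Delta_h^{j-1}|\nabla\psi|^2=2^{j-1}|\nabla^j\psi|^2+\sum_{i\le j,\ i'\le j-1}T_{ii'}(\nabla^i\psi,\nabla^{i'}\psi),
\]
where the bilinear forms $T_{ii'}$ depend only on $h$. The omitted terms contain fewer than $2j$ derivatives of $\Delta_h\psi$, so they vanish at $b$. The left side equals $\Delta_h^{j-1}f^2$ there. Along a line of $j$-jets the right side is a quadratic polynomial with positive leading coefficient, so it is not constant on any segment.
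\end{proof}

Put
\begin{equation}
K=\half m(m-1)+1,\qquad D=\binom{K+m}{m}.
\end{equation}
Then $K\ge m\ge2$, and $D$ is the fibre dimension of ${\cal J}^K$.

\begin{lemma}\label{L2}
Let $Y\subset{\cal J}^K$ be a non-empty submanifold whose projection to $U$ is a submersion. Suppose that each $y\in Y$
\begin{itemize}
\item[(a)] is the jet of a function solving (\ref{psi}) to order $2K$, and
\item[(b)] is the jet of a function of $x$ whose $K$-jet graph is tangent to $Y$ at $y$.
\end{itemize}
Then (\ref{psi}) has a smooth solution on some open subset of $U$.
\end{lemma}

\begin{proof}
By the constant rank theorem we can shrink $Y$ so that its images $Y_j\subset{\cal J}^j$ are submanifolds and the maps $Y_j\to Y_{j-1}$ are surjective submersions. For $y_j\in Y_j$ let $V_j$ be the tangent space at $y_j$ to the fibre of $Y_j\to Y_{j-1}$. It is a space of homogeneous polynomials of degree $j$. Let $I_j$ be the space of real forms $p(\xi)$ of degree $j$ such that $p(\partial)$ annihilates $V_j$.

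Take two points of $Y_{j+1}$ above $y_j$, differing by the polynomial $v$. By (b) each defines a plane tangent to $Y_j$ at $y_j$. The vectors of these planes above $\partial/\partial x^i$ differ by $\partial_iv$, so $\partial_iv\in V_j$. Passing to tangent vectors gives $\partial_iV_{j+1}\subset V_j$, that is,
\begin{equation}
\xi_iI_j\subset I_{j+1}.
\label{ideal}
\end{equation}

Start from any $y_0\in Y_0$. For $j=1,\dots,m$ we choose $y_j$ above $y_{j-1}$, and $p_j\in I_j$, so that the zero set of $p_1,\dots,p_j$ in ${\bf C}^m$ has dimension $m-j$. Suppose this is done up to $j-1$, and pick a point $\zeta\ne0$ on each irreducible component of that zero set.

Since $p(\partial)(\zeta\cdot x)^j=j!\,p(\zeta)$, all members of $I_j$ vanish at $\zeta$ exactly when the real and imaginary parts of $(\zeta\cdot x)^j$ lie in $V_j$. This is a closed condition on $y_j$. If it held on an open part of the fibre, a non-zero constant vector field would be tangent to that part. The fibre would then contain a segment, contrary to (a) and Lemma \ref{L1}. So there is a $y_j$ at which the condition fails for each of the finitely many $\zeta$. A generic $p_j\in I_j$ vanishes at none of them, and lowers the dimension by one.

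The forms $p_1,\dots,p_m$ have only the origin as a common zero, so they are a regular sequence. The quotient by the ideal they generate has Hilbert series $\prod_{j=1}^m(1-\tau^j)/(1-\tau)$, a polynomial of degree $K-1$. The ideal therefore contains every form of degree $K$. By (\ref{ideal}), $V_K=0$ at any $y\in Y$ above $y_m$, and hence near $y$.

On this part of $Y$ consider the distribution annihilated by $du$ and by the contact forms of ${\cal J}^K$. It contains no vertical vectors, because $V_K=0$. By (b) it has rank $m$, and each of its planes is tangent to a jet graph. The exterior derivatives of the contact forms vanish on such planes, so the distribution is involutive. Its leaves are jet graphs at fixed $u$. The leaves through a curve lying over a $u$-line define a smooth function $\psi(u,x)$ whose jets lie in $Y$. By (a) it solves (\ref{psi}).
\end{proof}

It remains to produce $Y$ from a condition on the metric. Call a pure radiation metric {\it solvable to order $N$} at a point if there is a unit section $s$ of $\cD$ for which $F=k\wedge s$ satisfies (\ref{M}) at that point, together with all derivatives of order at most $N$.

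This is a finite algebraic condition. The unknowns are the Taylor coefficients of $s$ up to order $N+1$. The Maxwell equations and $g(k,s)=0$ are linear in them, and $g(s,s)=1$ is quadratic. By the Tarski-Seidenberg theorem \cite{BCR}, the existence of a real solution is a finite Boolean combination of polynomial equations and inequalities in the $(N+3)$-jet of $g$. The condition does not depend on coordinates, on the frame, or on the sign of $k$.

Define
\begin{equation}
L_j=2\cdot9^{\binom{j+m+2}{m}-1},\quad j_0=2K,\quad j_{i+1}=j_i+L_{j_i},\quad N(n)=j_{D+1}+m .
\label{N}
\end{equation}

\begin{theorem}\label{T2}
Let $n\ge4$. A null electrovacuum is a pure radiation metric which is solvable to order $N(n)$ at every point. Conversely, a smooth pure radiation metric which is solvable to order $N(n)$ at every point is a null electrovacuum near each point of a dense open set.
\end{theorem}

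The number (\ref{N}) is enormous. A much smaller order suffices if we give up manifest covariance and impose the condition only generically.

\begin{theorem}\label{T3}
There is a semialgebraic condition on the jet of order $m^2+D+4$ of the metric in adapted coordinates with the following property. A twist-free pure radiation metric is a null electrovacuum near each point of a dense open set if and only if the condition holds on a dense open set.
\end{theorem}

For $n=5$ this order is 48. We do not know the least possible order in either theorem. Both are deduced from Lemma \ref{L2} in the Appendix.

\section{Examples}

\subsection{Twisting spacetimes in five dimensions}

Let $g_4$ be a twisting four-dimensional null electrovacuum with $\Lambda=0$, such as one of those of Nurowski and Tafel \cite{NT}. The product $dw^2+g_4$ inherits its one-parameter family of fields, so it has $W_0=0$.

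Now take $g=dw^2+e^{2w}g_4$. Its Ricci tensor is $k_ak_b-4g_{ab}$, with the same 1-form $k$, so it is a twisting pure radiation metric with $\Lambda=-6$. Every $s$ in the screen of $g_4$ satisfies (\ref{S1}), so the algebraic conditions on shear and twist hold. But with $e_3=\partial_w$ we have $\chi_3(s,s)=-1$ and $a(e_3)=0$. The constraint (\ref{quad}) gives $q_I=-1$, hence $G_{II}=-1$. This metric is nowhere a null electrovacuum.

\subsection{pp-waves with polynomial profile}

The metrics
\begin{equation}
g=2\,du\,dv+H(u,x)\,du^2+\delta_{ij}dx^idx^j
\label{pp}
\end{equation}
satisfy (\ref{PR}) with $\Lambda=0$ and $f^2=-\half\Delta H$, wherever this is positive. Here $h$ is flat and $\Pi=0$. For a solution of (\ref{psi}) the identity in Lemma \ref{L1} reads
\begin{equation}
\Delta^{j-1}f^2=2^{j-1}|\partial^j\psi|^2 .
\label{flat}
\end{equation}
If $f^2$ is a polynomial in $x$ of degree $2p-2$, it follows that every local solution is a polynomial of degree at most $p$. If $f^2$ is also homogeneous, evaluating (\ref{flat}) at $x=0$ shows that $\psi$ is homogeneous of degree $p$, up to an additive constant.

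\subsubsection{Quartic profiles}

Take $H=-\frac16\sum c_i^2(x^i)^4$ with all $c_i>0$, on the region $x\ne0$. Then $f^2=\sum c_i^2(x^i)^2$. The solutions are $\psi=\half x\cdot Qx$, with $Q$ symmetric and trace-free and $Q^2={\rm diag}(c_i^2)$. So {\it the metric is a null electrovacuum, on one open set or on all, if and only if}
\begin{equation}
c_1\pm c_2\pm\dots\pm c_m=0\quad\text{\it for some choice of signs.}
\label{part}
\end{equation}
For integers $c_i$ this is the NP-complete problem {\sc Partition} \cite{Karp}.

There is also an unconditional lower bound. Take any Boolean combination of polynomial equations and inequalities in a jet of $g$ which is necessary and sufficient in the sense of Theorem \ref{T2}. On this family it defines a set of pairs $(c,x)$. The set has no interior, but it contains all pairs with $c_1=c_2+\dots+c_m$.

One of the polynomials must then restrict to a non-zero polynomial in $(c,x)$ which vanishes on that hyperplane. Otherwise all their signs would be constant near a generic point of it. This polynomial is even in each $c_i$, so it is divisible by all $2^{m-1}$ linear forms in (\ref{part}). The jet of $g$ is affine in the $c_i^2$. Hence {\it one of the original polynomials has degree at least $2^{n-4}$.}

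\subsubsection{Rotationally symmetric profiles}

For an integer $p\ge1$ take $H=-p|x|^{2p}/(2p+m-2)$, so that $f^2=p^2|x|^{2p-2}$. We need a homogeneous polynomial of degree $p$ with
\[
\Delta\psi=0,\qquad|\partial\psi|^2=p^2|x|^{2p-2}.
\]
For $n=4$ the real part of $(x^1+ix^2)^p$ always serves.

For $n\ge5$ these are the Cartan-M\"unzner equations. They are solvable if and only if $S^{m-1}$ contains an isoparametric hypersurface with $p$ distinct principal curvatures, all of multiplicity $(m-2)/p$ \cite{Munzner}. Such hypersurfaces exist only for $p=1,2,3,4,6$. The multiplicities which occur are arbitrary for $p\le2$, are $1,2,4,8$ for $p=3$, and are $1,2$ for $p=4,6$ \cite{Cartan,Munzner,Abresch,CR}. So for $n\ge5$ the metric is a null electrovacuum exactly in the following cases.
\[
\begin{array}{c|ccccc}
p&1&2&3&4&6\\ \hline
n&\text{any}&\text{even}&7,\,10,\,16,\,28&8,\,12&10,\,16
\end{array}
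\]
Any null Rainich conditions valid in all dimensions must reproduce this table.

\subsection{A metric with exceptional points}

Let $n\ge5$. Choose diagonal trace-free matrices $Q_+$ and $Q_-$ whose kernels are the $x^1$-axis and the $x^2$-axis respectively. Put $\varepsilon(u)=e^{-1/u^2}$, with $\varepsilon(0)=0$. In (\ref{pp}) take
\[
H=-\frac{|x|^2}{m}-\frac{\varepsilon^2}{6}\sum_i(Q_\pm)_{ii}^2\,(x^i)^4\quad\text{for }\pm u\ge0 .
\]
This metric is smooth, and $f^2=1+\varepsilon^2|Q_\pm x|^2$. A solution is $x^1+\half\varepsilon\,x\cdot Q_+x$ for $u>0$, and $x^2+\half\varepsilon\,x\cdot Q_-x$ for $u<0$. At $u=0$ the metric agrees to all orders with the plane wave $H=-|x|^2/m$, which has the solution $x^1$. Thus at every point the Taylor series of $g$ is that of a null electrovacuum.

By (\ref{flat}), any solution has $\partial\psi=\nu+Qx$ at fixed $u$, with $|\nu|=1$, $Q\nu=0$ and $Q^2=\varepsilon^2Q_\pm^2$. So $\nu$ lies along the $x^1$-axis for $u>0$ and along the $x^2$-axis for $u<0$, while $Q\to0$ as $u\to0$. There is no continuous field near any point with $u=0$. No necessary condition on jets at a point can therefore remove the words ``dense open'' from Theorem \ref{T2}.

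\section{Summary}

The results give the following test for a metric of dimension $n\ge4$. It decides whether the metric is locally a null electrovacuum on a dense open set.

\begin{itemize}
\item Solve (\ref{PR}) for $k$. If this is impossible, the metric is not a null electrovacuum.
\item Compute $\omega$, $\Sigma$ and the space $E$ defined by (\ref{S1}).
\item Where $\omega\ne0$, test (\ref{dec}) and (\ref{G}). If they hold and $W_0\ne0$, the field is $k\wedge s$ with $\phi$ a common zero of the $q_I$, and no integration is needed. If $W_0=0$, integrate (\ref{A}).
\item Where $\omega=0$ and $E$ has rank at most two, use the explicit tests of \S3.2.
\item Where $\omega=0$ and $E$ has higher rank, use Theorem \ref{T2} or Theorem \ref{T3}. The field is $du\wedge d\psi$, with $\psi$ obtained from the Frobenius system in Lemma \ref{L2}.
\end{itemize}
In every case the field is built from the metric by differentiation, algebraic operations and the integration of ordinary differential equations.

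\appendix
\section{Appendix: Proofs of Theorems \ref{T2} and \ref{T3}}

We need the following facts. The first two are in \cite[Chapters 2 and 9]{BCR}.

\begin{itemize}
\item[(i)] Let finitely many semialgebraic subsets of ${\bf R}^a\times{\bf R}^D$ be given. There are finite partitions of ${\bf R}^a$ into smooth semialgebraic submanifolds $T$, and of each $T\times{\bf R}^D$ into smooth semialgebraic submanifolds ({\it cells}) which submerse onto $T$, such that the given sets are unions of cells. By Hardt's theorem the partition of $T\times{\bf R}^D$ may be taken topologically trivial over $T$.
\item[(ii)] A non-empty semialgebraic set $S$ satisfies $\dim(\overline S\setminus S)<\dim S$.
\item[(iii)] If ${\cal E}$ is a polynomial map of degree 2 on ${\bf R}^\ell$ with zero set $Z\neq\emptyset$, then for some constant $c$ and all $w$,
\begin{equation}
\dist(w,Z)^L\le c\,(1+|w|^2)^L|{\cal E}(w)|,\qquad L=2\cdot9^{\ell-1}.
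\label{Loj}
\end{equation}
This is the degree 2 case of the global \L ojasiewicz inequality of Kurdyka and Spodzieja \cite{KS}.
\end{itemize}

We use (i) as follows. Let $z\colon U\to{\bf R}^a$ be smooth. The preimages of the sets $T$ are finitely many locally closed sets covering $U$, so one has interior. After shrinking $U$, $z$ takes values in a single $T$. The cells then pull back to submanifolds of $U\times{\bf R}^D$ which submerse onto $U$. Below, $z_j(b)$ denotes the list of $x$-derivatives of $h$, $f$ and $\Pi$ of order at most $j$ at $b$.

\medskip\noindent{\it Proof of Theorem \ref{T2}.}
Necessity is clear. For the converse it suffices to find a field somewhere in each non-empty open set. We may assume that $\omega$ vanishes nowhere or everywhere on that set. Write $N=N(n)$.

Suppose $\omega\ne0$. Solvability to order zero gives (\ref{dec}) at every point. Let $s$ be a solution to order $N$ at a given point. Its component orthogonal to $P$ vanishes to order $N$, so its normalized projection to $P$ is a solution to order $N-1$. The derivation of $q_I=0$ in \S3.1 differentiates the equations at most four times. Since $N\ge5$, the $q_I$ have a common zero at the point. So (\ref{G}) holds everywhere, and Theorem \ref{T1} applies.

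Suppose $\omega=0$, and work where the reduction of \S3.2 is valid. At each point (\ref{beta}) has a solution to order $N$. Differentiating in $r$, and integrating the Taylor polynomial of $\beta$ in $x$, gives a solution of (\ref{psi}) to order $N-m=j_{D+1}$ at each $b\in U$.

Solvability of (\ref{psi}) to order $j$ at $b$ is a system ${\cal E}_j(b,w)=0$ of degree 2 in the $(j+2)$-jet $w$, with coefficients smooth in $b$. Let $Z_j(b)$ be its zero set. For $j\le j_{D+1}$ it is non-empty, and (\ref{Loj}) holds with $L=L_j$.

For fixed $c$, the set of $b$ at which (\ref{Loj}) holds for all $w$ is closed. Indeed, along a convergent sequence of such $b$, the points of $Z_j(b)$ nearest to a given $w$ are bounded, and their limits are zeros. By Baire's theorem we can shrink $U$ so that one constant $c$ serves for all $b$ and all $j\le j_{D+1}$.

For $j\ge2K$ let $R_j\subset{\cal J}^K$ be the projection of $Z_j$. It is the pullback of a semialgebraic set by $z_{j+1}$. Apply (i) to $R_{j_0}\supset\dots\supset R_{j_{D+1}}$ and shrink $U$. These $D+2$ sets have fibre dimensions between $0$ and $D$. So two consecutive ones, $R_j$ and $R_{j'}$ with $j'=j+L_j$, have the same fibre dimension.

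Take a cell of $R_{j'}$ with this fibre dimension. By (ii), its fibre over a given $b$ has a point outside the closures of the fibres of the other cells of $R_j$. By triviality, $R_j$ coincides with the cell near that point. Let $Y$ be this open part of the cell. It satisfies hypothesis (a) of Lemma \ref{L2}.

To check (b), let $y\in Y$ lie over $(u,x_0)$. It is the jet of a function $\psi$ solving (\ref{psi}) to order $j'$. The $(j+2)$-jet $w(x)$ of $\psi$ then satisfies
\[
{\cal E}_j\big((u,x),w(x)\big)=O(|x-x_0|^{L_j+1}).
\]
By (\ref{Loj}), $w(x)$ is within $o(|x-x_0|)$ of $Z_j(u,x)$. So the $K$-jet of $\psi$ at $x$ is within $o(|x-x_0|)$ of $R_j$, which equals $Y$ near $y$. This is (b), and Lemma \ref{L2} gives a solution. \qed

\medskip\noindent{\it Proof of Theorem \ref{T3}.}
We construct semialgebraic sets ${\cal Y}_i$ of pairs $(z_{2K+1+i},y)$, where $y$ is a $K$-jet and the entries of $z$ are treated as independent variables. Let ${\cal Y}_0$ be defined by hypothesis (a) of Lemma \ref{L2}.

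Given ${\cal Y}_i$, partition it into cells by (i). For a cell $C$ let $C'$ be the set of pairs $(z_{2K+2+i},y)$ lying over $C$ with the following property: $y$ extends to a $(K+1)$-jet for which the $m$ formal $x$-derivatives of $(z_{2K+1+i},y)$ are tangent to $C$. This set is semialgebraic.

Say that $z$ is {\it accepted at stage $i$} if, for some $C$, the fibre of $C'$ over $z$ is non-empty and has the dimension of the fibre of $C$. Let ${\cal Y}_{i+1}$ be the part of $\bigcup C'$ lying over the $z$ which are not accepted. The largest fibre dimension drops at each stage, so ${\cal Y}_{D+1}$ is empty.

The condition of the theorem is that $z$ be accepted at some stage $i\le D$. It depends on $z_{2K+2+D}$. Since $\Pi$ contains $m$ derivatives of $g$ and $f$ contains two, it involves at most $2K+2+D+m=m^2+D+4$ derivatives of $g$.

Suppose $\psi$ solves (\ref{psi}) on an open set. On a smaller open set the pair formed by $z$ and the $K$-jet of $\psi$ lies in a single cell $C$ of ${\cal Y}_0$. Differentiation shows that it lies in $C'$. After shrinking again, $z$ is accepted everywhere or nowhere. In the second case the pair lies in ${\cal Y}_1$, and we repeat the argument. Since ${\cal Y}_{D+1}$ is empty, $z$ is accepted on some open set. The argument is unchanged if $r$ is carried along as a second parameter, so this holds on an open subset of spacetime.

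Conversely, suppose $z$ is accepted on an open set. Fix $r=r_0$ in the region where the reduction of \S3.2 is valid, and shrink $U$ so that the same stage and the same cell $C$ serve throughout. By (i), after shrinking again, the pullback of $C'$ contains a non-empty open subset $Y$ of the pullback of $C$. This $Y$ satisfies (a) and (b), so Lemma \ref{L2} gives a solution. Both arguments apply inside any open set, which proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{Torre} C. G. Torre, Class. Quantum Grav. {\bf 31} (2014) 045022, arXiv:1308.2323.
\bibitem{Rainich} G. Y. Rainich, Trans. Amer. Math. Soc. {\bf 27} (1925) 106.
\bibitem{MW} C. W. Misner and J. A. Wheeler, Ann. Phys. {\bf 2} (1957) 525.
\bibitem{Geroch} R. Geroch, Ann. Phys. {\bf 36} (1966) 147.
\bibitem{Ludwig} G. Ludwig, Commun. Math. Phys. {\bf 17} (1970) 98.
\bibitem{KT} D. S. Krongos and C. G. Torre, J. Math. Phys. {\bf 56} (2015) 072503, arXiv:1503.06311.
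\bibitem{BH} G. Bergqvist and A. H\"oglund, Class. Quantum Grav. {\bf 19} (2002) 3341, arXiv:gr-qc/0202092.
\bibitem{Ortaggio} M. Ortaggio, {\it Higher dimensional spacetimes with a geodesic, shearfree, twistfree and expanding null congruence}, arXiv:gr-qc/0701036, Appendix B.
\bibitem{DPPR} M. Durkee, V. Pravda, A. Pravdov\'a and H. S. Reall, Class. Quantum Grav. {\bf 27} (2010) 215010, arXiv:1002.4826, \S3.
\bibitem{Kuranishi} M. Kuranishi, Amer. J. Math. {\bf 79} (1957) 1.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.
\bibitem{NT} P. Nurowski and J. Tafel, Class. Quantum Grav. {\bf 9} (1992) 2069.
\bibitem{Karp} R. M. Karp, in {\it Complexity of Computer Computations}, Plenum, 1972, p. 85.
\bibitem{Munzner} H. F. M\"unzner, Math. Ann. {\bf 251} (1980) 57 and {\bf 256} (1981) 215.
\bibitem{Cartan} \'E. Cartan, Math. Z. {\bf 45} (1939) 335.
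\bibitem{Abresch} U. Abresch, Math. Ann. {\bf 264} (1983) 283.
\bibitem{CR} T. E. Cecil and P. J. Ryan, {\it Geometry of Hypersurfaces}, Springer, 2015, Chapter 3.
\bibitem{KS} K. Kurdyka and S. Spodzieja, Proc. Amer. Math. Soc. {\bf 142} (2014) 3089.
\end{thebibliography}

\end{document}
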